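\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\kk{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy Gerstenhaber operations for $2$-tori]
  {Homotopy Gerstenhaber operations for $2$-tori\\ and the Eilenberg--Moore spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

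\begin{abstract}
The Eilenberg--Moore spectral sequence approximates the cohomology of a homotopy fibre by a torsion product. We determine it in characteristic~$2$ for every map from the classifying space of an elementary abelian $2$-group to a simply connected space with polynomial cohomology. It comes from a Koszul complex with an explicitly deformed differential. As applications, we answer two collapse questions in the negative. For central extensions of one elementary abelian $2$-group by another, the spectral sequence can have arbitrarily long differentials. For a homogeneous space~$G/K$ of compact connected Lie groups, it need not collapse even if $BG$ and~$BK$ have polynomial mod~$2$ cohomology. We also prove collapse theorems in both settings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $K\subset G$ a closed connected subgroup. We take cohomology with coefficients in a field~$\kk$. Because $G/K$ is the homotopy fibre of the map $BK\to BG$, there is an Eilenberg--Moore spectral sequence converging to~$H^*(G/K)$. Extending work of Cartan and of Baum~\cite{Baum}, several authors proved the following collapse theorem in the 1970s \cite{GM,HMS,Munkholm,Wolf}.

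\begin{theorem}[Gugenheim--May, Husemoller--Moore--Stasheff, Munkholm, Wolf]
\label{thm:classical}
If $H^*(BG)$ and $H^*(BK)$ are polynomial algebras on generators of even degrees, then there is an isomorphism of graded vector spaces
\begin{equation}
\label{eq:cartan}
H^*(G/K)\cong\Tor_{H^*(BG)}\bigl(\kk,H^*(BK)\bigr).
\end{equation}
\end{theorem}

The condition on the degrees is automatic unless $\kk$ has characteristic~$2$. In that case it excludes $G_2$, $F_4$ and $SO(n)$ for~$n\ge3$, although their classifying spaces have polynomial cohomology. Schochet~\cite{Schochet} showed that for general fibrations, polynomial cohomology does not force a collapse. His example is built from Eilenberg--Mac\,Lane spaces with infinitely generated cohomology. To our knowledge, it has remained undecided whether the condition on the degrees can be dropped from Theorem~\ref{thm:classical}.

A parallel question arises for finite groups. Let
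\begin{equation}
\label{eq:extension}
1\longrightarrow Z\longrightarrow P\longrightarrow Q\longrightarrow 1
\end{equation}
be a central extension where $Z$ and~$Q$ are \emph{$2$-tori}, that is, elementary abelian $2$-groups. Then $BP$ is the homotopy fibre of a map $BQ\to K(Z,2)$ between spaces with polynomial mod~$2$ cohomology. The Eilenberg--Moore spectral sequence of a central extension was used by Rusin~\cite{Rusin} for the groups of order~$32$ and by Adem--Karagueuzian--Min\'a\v c~\cite{AKM} for certain Galois groups. It is an open problem whether it always collapses at the second page for extensions of the form~\eqref{eq:extension} and, if not, what its differentials are, see \cite{AKM} and~\cite{Adem}.

We approach both questions through an idea of Franz. For a torus~$T$, he maps a Koszul complex to the chains on~$ET$ and obtains a quasi-isomorphism $C^*(BT)\to H^*(BT)$ so explicit that the homotopy Gerstenhaber operations can be followed through it \cite{Franz:DJ,Franz:homog}. It annihilates all of them, which leads to a multiplicative form of Theorem~\ref{thm:classical} if $2$ is invertible. For a $2$-torus in characteristic~$2$ no quasi-isomorphism can annihilate these operations, since the $\cup_1$-square of a non-zero class of degree~$1$ is non-zero. We show that the analogous map instead turns the operations we need into a Taylor expansion (Theorem~\ref{thm:taylor}).

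To state the outcome, assume that $\kk$ has characteristic~$2$. Let $Q=(\Z/2)^n$, and write
\begin{equation}
S=H^*(BQ)=\kk[x_1,\dots,x_n],\qquad \partial_i=\partial/\partial x_i,\qquad \theta_i=x_i\partial_i.
\end{equation}
Let $B$ be a simply connected space such that $H^*(B)=\kk[y_1,y_2,\dots]$ is a polynomial algebra of finite type. Let $\varphi\colon BQ\to B$ be a map with homotopy fibre~$F$, and set $f_j=\varphi^*(y_j)$. We denote by~$\Lambda$ the exterior algebra on generators~$\xi_j$ of degree~$|y_j|-1$, and by~$u_j$ the contraction~$\partial/\partial\xi_j$. The torsion product $\Tor_{H^*(B)}(\kk,S)$ is the cohomology of~$\Lambda\otimes S$ with respect to the Koszul differential~$\sum_jf_ju_j$. We deform this differential by the recursion
\begin{equation}
\label{eq:recursion}
D^{(0)}=0,\qquad
D^{(j)}=D^{(j-1)}+f_j\bigl(x_1+\theta_1D^{(j-1)},\dots,x_n+\theta_nD^{(j-1)}\bigr)\,u_j.
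\end{equation}
Here $D^{(j)}$ is a polynomial in the commuting square-zero operators $u_1,\dots,u_j$ with coefficients in~$S$, and $\theta_i$ acts on the coefficients. The limit has the form
\begin{equation}
\label{eq:D}
D=\sum_jf_j\,u_j+\sum_{j<k}\langle f_j,f_k\rangle\,u_ju_k+\cdots
\qquad\text{where}\qquad
\langle f,g\rangle=\sum_{i=1}^n x_i\,\partial_if\,\partial_ig.
\end{equation}

\begin{theorem}
\label{thm:main}
There is an isomorphism of graded $S$-modules
\[ H^*(F)\cong H^*(\Lambda\otimes S,D) \]
taking $1$ to the class of~$1\otimes1$. From the second page on, the spectral sequence of the filtration by word length in~$\Lambda$ is the Eilenberg--Moore spectral sequence of~$\varphi$.
\end{theorem}

In particular, this describes all differentials for the extensions~\eqref{eq:extension}. They need not vanish, and there is no bound on their length.

\begin{theorem}
\label{thm:groups}
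Consider central extensions~\eqref{eq:extension} of $2$-tori and their mod~$2$ Eilenberg--Moore spectral sequences.
\begin{enumroman}
\item For every $m\ge2$ there is an extension for which the differentials $d_2$, $d_4$, $d_8$, \dots, $d_{2^{m-1}}$ are all non-zero. For $m=2$ one can take $P$ of order~$2^{14}$.
\item The spectral sequence collapses at the second page if $H^3(BQ)$ lies in the ideal generated by the components of the extension class and their Bocksteins.
\end{enumroman}
\end{theorem}

Theorem~\ref{thm:main} also gives the mod~$2$ Betti numbers of~$G/K$ whenever $H^*(BG)$ and $H^*(BK)$ are polynomial (Proposition~\ref{thm:GK}). From this we deduce that the condition on the degrees in Theorem~\ref{thm:classical} cannot be omitted.

\begin{theorem}
\label{thm:homog}
Let $\kk=\F_2$.
\begin{enumroman}
\item For some~$M$, the group $G=SO(M)$ has a closed subgroup $K\cong SO(3)^{30}$ such that
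\[ \dim H^*(G/K)<\dim\Tor_{H^*(BG)}\bigl(\kk,H^*(BK)\bigr). \]
\item The isomorphism~\eqref{eq:cartan} does hold if $H^*(G;\Z)$ has no $2$-torsion and $H^*(BK)$ is polynomial, on generators of any degrees.
\end{enumroman}
\end{theorem}

Deforming a Koszul resolution by means of $\cup_1$-products goes back to Gugenheim--May~\cite{GM}, and Schochet~\cite{Schochet} already computed a differential~$d_2$ from such products. What we add is the formula~\eqref{eq:recursion} for the whole deformation in terms of the polynomials~$f_j$. We do not determine the cup product in~$H^*(F)$.

\section{Preliminaries}

\subsection{General}

From now on, $\kk$ is a field of characteristic~$2$, so that no signs occur. We replace topological spaces by their singular complexes, and we write $C^*(X)$ for the differential graded algebra (dga) of normalized cochains on a simplicial set~$X$. Spaces are assumed to have finite-dimensional cohomology in each degree. Hence $H^*(X)=H^*(X;\F_2)\otimes\kk$, and we extend the Steenrod squares $\kk$-linearly. Eilenberg--Moore spectral sequences also commute with extension of scalars. We may therefore prove Theorems \ref{thm:groups} and~\ref{thm:homog} over any convenient~$\kk$.

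\subsection{Twisted Koszul complexes}

Let $m_1,m_2,\dots$ be a finite or infinite sequence of integers~$\ge2$ with only finitely many terms below any given bound. Let $\Lambda$ be the exterior algebra on generators~$\xi_j$ of degree~$m_j-1$. It has a basis of monomials~$\xi_J$ indexed by finite sets~$J$. The operator~$u_j$ sends $\xi_J$ to~$\xi_{J\setminus\{j\}}$ if $j\in J$, and to~$0$ otherwise. We set $u_J=\prod_{j\in J}u_j$.

For a non-negatively graded dga~$A$, let $A[[u]]$ be the dga whose homogeneous elements are the homogeneous formal sums $\sum_Ja_Ju_J$ with~$a_J\in A$. The $u_j$ are central cocycles of square zero. This dga acts on~$\Lambda\otimes A$ by $(a\,u_J)(\xi\otimes b)=u_J\xi\otimes ab$. A \emph{twisting element} is an element
\begin{equation}
\tau=\sum_{J\ne\emptyset}a_Ju_J\in A[[u]]
\quad\text{of degree~$1$ such that}\quad d\tau=\tau^2.
\end{equation}
Thus $|a_J|=1+\sum_{j\in J}(m_j-1)>|J|$, and each $a_{\{j\}}$ is a cocycle.

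The operator $d+\tau$ turns $\Lambda\otimes A$ into a right dg $A$-module, which we denote by $\Lambda\otimes_\tau A$. We filter it by the \emph{length}~$|J|$. This filtration is finite in each degree. The first page of its spectral sequence is the Koszul complex of~$H^*(A)$ for the classes of the~$a_{\{j\}}$. Comparing first pages gives the following.

\begin{lemma}
\label{thm:comparison}
A quasi-isomorphism of dgas $\psi\colon A\to A'$ induces a filtered chain map $\Lambda\otimes_\tau A\to\Lambda\otimes_{\psi(\tau)}A'$ that is an isomorphism from the first page on, and hence in cohomology.
\end{lemma}

\subsection{The Eilenberg--Moore spectral sequence}

Let $B$ be simply connected with $H^*(B)=\kk[y_1,y_2,\dots]$ and $|y_j|=m_j$. Let $\varphi\colon X\to B$ be a map with homotopy fibre~$F$.

\begin{proposition}
\label{thm:EM}
Let $\tau\in C^*(B)[[u]]$ be a twisting element in which the coefficient of each~$u_j$ represents~$y_j$. Then
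\[ H^*(F)\cong H^*\bigl(\Lambda\otimes_{\varphi^*\tau}C^*(X)\bigr) \]
as $H^*(X)$-modules, with $1$ corresponding to~$1\otimes1$. The length filtration gives the Eilenberg--Moore spectral sequence from the second page on.
\end{proposition}

\begin{proof}
The coefficients of~$\tau$ have positive degrees, so the module $\Lambda\otimes_\tau C^*(B)$ is augmented over~$\kk$. Its filtration quotients are free over~$C^*(B)$, and its first page is the Koszul resolution of~$\kk$ over~$H^*(B)$. It is therefore a distinguished resolution in the sense of~\cite[Sec.~1]{GM}. As shown there, tensoring any such resolution with~$C^*(X)$ computes $\Tor_{C^*(B)}(\kk,C^*(X))$ together with its spectral sequence from the second page on. By the Eilenberg--Moore theorem~\cite{EM}, this torsion product is~$H^*(F)$. The isomorphism is induced by the cup product in~$C^*(F)$, so it is $H^*(X)$-linear and preserves~$1$.
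\end{proof}

Let $I\subset H^*(X)$ be the ideal generated by~$\varphi^*H^{>0}(B)$. The part of length~$0$ of the second page is $H^*(X)/I$, and that of the limit page is the image of~$H^*(X)$ in~$H^*(F)$. Hence an element outside~$I$ that maps to~$0$ in~$H^*(F)$ is the target of a non-zero differential~$d_r$ with~$r\ge2$. The source of this differential has length~$r$.

\section{Homotopy Gerstenhaber operations}

The cochains on a simplicial set~$X$ form a homotopy Gerstenhaber algebra, see \cite{GV}, \cite[\S1.6.6]{BF} and~\cite[Sec.~4]{Franz:DJ}. The operation~$E_k$ is natural in~$X$ and has degree~$-k$. It is the transpose of the interval cut operation for the surjection $(1,2,1,3,1,\dots,1,k+1,1)$. Explicitly, for a $p$-simplex~$\sigma$ one has
\begin{equation}
\label{eq:cut}
E_k(a;b_1,\dots,b_k)(\sigma)=\sum a\bigl(\sigma(\nu)\bigr)\prod_{i=1}^kb_i\bigl(\sigma(p_{2i-1},\dots,p_{2i})\bigr).
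\end{equation}
The sum extends over all $0=p_0\le p_1\le\dots\le p_{2k+1}=p$, and $\nu$ is the concatenation of the $k+1$ intervals $[p_{2i},p_{2i+1}]$. With $E_0(a)=a$, the following identities hold for~$k\ge1$:
\begin{gather}
\label{eq:hga-product}
E_k(aa';b_1,\dots,b_k)=\sum_{i=0}^kE_i(a;b_1,\dots,b_i)\,E_{k-i}(a';b_{i+1},\dots,b_k),\\
\label{eq:hga-d}
\begin{split}
&dE_k(a;b_1,\dots,b_k)+E_k(da;b_1,\dots,b_k)+\sum_{i=1}^kE_k(a;\dots,db_i,\dots)\\
&\qquad=b_1E_{k-1}(a;b_2,\dots,b_k)+\sum_{i=1}^{k-1}E_{k-1}(a;\dots,b_ib_{i+1},\dots)\\
&\qquad\qquad+E_{k-1}(a;b_1,\dots,b_{k-1})\,b_k.
\end{split}
\end{gather}

We extend the~$E_k$ to~$C^*(X)[[u]]$, multilinearly in the~$u_j$. For $a\in C^*(X)$ and a twisting element~$\tau$ we use the brace notation
\begin{equation}
a\{\tau\}=\sum_{k\ge0}E_k(a;\tau,\dots,\tau).
\end{equation}
This element has the same degree as~$a$. Only the terms with $k\le|J|$ contribute to the coefficient of~$u_J$. The next lemma is a standard consequence of the identities above, compare~\cite{GV}.

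\begin{lemma}
\label{thm:braces}
One has $(aa')\{\tau\}=a\{\tau\}\,a'\{\tau\}$. If $a$ is a cocycle, then
\[ d\bigl(a\{\tau\}\bigr)=\tau\,a\{\tau\}+a\{\tau\}\,\tau. \]
\end{lemma}

\begin{proof}
Set all $b_i=\tau$ in \eqref{eq:hga-product} and~\eqref{eq:hga-d} and sum over~$k$. In the second sum, the terms with an argument~$d\tau$ cancel those with an argument~$\tau^2$.
\end{proof}

Let $\mathbf a=(a_1,a_2,\dots)$ be a sequence of cocycles on~$X$ with $|a_j|=m_j$. We define
\begin{equation}
\label{eq:tau}
\tau^{(0)}=0,\qquad \tau^{(j)}=\tau^{(j-1)}+a_j\{\tau^{(j-1)}\}\,u_j.
\end{equation}
By Lemma~\ref{thm:braces} and the relation $u_j^2=0$, each $\tau^{(j)}$ is a twisting element. The coefficient of~$u_J$ does not change after step~$\max J$, so there is a limit~$\tau(\mathbf a)$. It is a twisting element, natural in~$X$, in which the coefficient of~$u_j$ is~$a_j$.

\begin{proposition}
\label{thm:any-cocycles}
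The conclusions of Proposition~\ref{thm:EM} hold for $\Lambda\otimes_{\tau(\mathbf a)}C^*(X)$, where the~$a_j$ are arbitrary cocycles representing the classes~$\varphi^*(y_j)$.
\end{proposition}

\begin{proof}
Choose cocycles~$b_j$ representing the~$y_j$. Since $\varphi^*\tau(\mathbf b)=\tau(\varphi^*\mathbf b)$, the claim holds for the cocycles~$\varphi^*b_j$. Now write $a_j=\varphi^*b_j+dc_j$. Let $\pi\colon X\times\Delta^1\to X$ be the projection, and let $t$ be the $0$-cochain with value~$0$ on one end of this cylinder and $1$ on the other. The cocycles
\[ \tilde a_j=\pi^*\varphi^*b_j+d(t\cup\pi^*c_j) \]
restrict to $\varphi^*b_j$ and~$a_j$ at the two ends. Hence $\tau(\tilde{\mathbf a})$ restricts to $\tau(\varphi^*\mathbf b)$ and~$\tau(\mathbf a)$. The two restrictions are quasi-isomorphisms of dgas that induce the same map in cohomology. We conclude by Lemma~\ref{thm:comparison}.
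\end{proof}

\section{Cochains on $BQ$}

Let $Q$ be a $2$-torus, written additively, with basis $e_1,\dots,e_n$. We take $BQ$ to be the nerve of~$Q$. A normalized $p$-cochain is a function $Q^p\to\kk$ that vanishes as soon as one argument is~$0$. In particular, $C^*(BQ)$ is the tensor algebra on~$C^1(BQ)$. The coordinate functions $\chi_1,\dots,\chi_n$ are cocycles representing the generators $x_1,\dots,x_n$ of~$S$. For a $p$-cochain~$c$ we define
\begin{equation}
\label{eq:rho}
\rho(c)=\sum_{i_1,\dots,i_p}c(e_{i_1},\dots,e_{i_p})\,x_{i_1}\cdots x_{i_p}\in S.
\end{equation}

\begin{remark}
This is what the recursion of \cite[Sec.~5]{Franz:DJ} produces for a $2$-torus. The exterior algebra~$H_*(T)$ is replaced by the group algebra of~$Q$, which is exterior on the elements~$[0]+[e_i]$. One maps the Koszul complex equivariantly to the chains on~$EQ$ by means of the canonical contracting homotopy. The generator dual to a monomial in~$S$ then goes to the sum of all simplices $[e_{i_1}|\dots|e_{i_p}]$ for which $x_{i_1}\cdots x_{i_p}$ is that monomial. Equivalently, $\rho$ is the transpose of the shuffle map for~$(B\Z/2)^n$. As a map of dgas it is well known, compare~\cite{Franz:real}.
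\end{remark}

\begin{lemma}
\label{thm:rho}
The map $\rho\colon C^*(BQ)\to S$ is a morphism of dgas inducing the identity in cohomology.
\end{lemma}

\begin{proof}
Multiplicativity is immediate from~\eqref{eq:rho}. It is therefore enough to check that $\rho(dc)=0$ for $1$-cochains~$c$. This holds because
\[ dc(e_i,e_j)=c(e_i)+c(e_j)+c(e_i+e_j) \]
is symmetric in $i$ and~$j$ and vanishes for~$i=j$. Finally, $\rho(\chi_i)=x_i$.
\end{proof}

The next result takes the place of the homotopy Gerstenhaber formality of~$BT$.

\begin{theorem}
\label{thm:taylor}
Let $a$ be a cocycle of positive degree in the subalgebra generated by $\chi_1,\dots,\chi_n$, and set $f=\rho(a)$. For any twisting element $\tau\in C^*(BQ)[[u]]$ one has
\[ \rho\bigl(a\{\tau\}\bigr)=f\bigl(x_1+\theta_1\rho(\tau),\dots,x_n+\theta_n\rho(\tau)\bigr)\in S[[u]]. \]
\end{theorem}

\begin{proof}
Both sides are linear in~$a$, and by Lemmas \ref{thm:braces} and~\ref{thm:rho} they are multiplicative. We may thus assume $a=\chi_i$.

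The sequence~$\nu$ in~\eqref{eq:cut} has at least $k+1$ entries, and it must have exactly two in order to contribute. Hence $E_k(\chi_i;-)=0$ for~$k\ge2$. For $k=1$ the only contribution comes from $p_1=0$ and~$p_2=p$. This gives
\[ E_1(\chi_i;b)(g_1,\dots,g_p)=\chi_i(g_1+\dots+g_p)\,b(g_1,\dots,g_p) \]
for any $p$-cochain~$b$. Now $\chi_i(e_{i_1}+\dots+e_{i_p})$ is the exponent of~$x_i$ in $x_{i_1}\cdots x_{i_p}$, reduced modulo~$2$. Therefore $\rho E_1(\chi_i;b)=\theta_i\rho(b)$, and $\rho(\chi_i\{\tau\})=x_i+\theta_i\rho(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Represent each~$f_j$ by a cocycle~$a_j$ in the subalgebra generated by the~$\chi_i$. By Theorem~\ref{thm:taylor}, the map~$\rho$ transforms the recursion~\eqref{eq:tau} into~\eqref{eq:recursion}. Hence $\rho(\tau(\mathbf a))=D$, and the claim follows from Proposition~\ref{thm:any-cocycles} and Lemma~\ref{thm:comparison}.
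\end{proof}

We write $D=\sum_JD_Ju_J$. For $j<k$, the coefficient $D_{\{j,k\}}$ is that of~$u_j$ in
\[ f_k\bigl(x_1+(\theta_1f_j)u_j,\dots,x_n+(\theta_nf_j)u_j\bigr)=f_k+\langle f_j,f_k\rangle\,u_j, \]
which confirms~\eqref{eq:D}. In particular, $d_2$ is induced by $\sum_{j<k}\langle f_j,f_k\rangle u_ju_k$.

The bracket $\langle-,-\rangle$ is symmetric and a derivation in each argument. The map $f\mapsto\langle f,f\rangle$ is additive, and $\langle\lambda f,\lambda f\rangle=\lambda^2\langle f,f\rangle$ for~$\lambda\in\kk$. Applying the Cartan formula to monomials, we get
\begin{equation}
\label{eq:Sq}
\langle f,f\rangle=\Sq^{|f|-1}f\qquad\text{for homogeneous $f\in\F_2[x_1,\dots,x_n]$ of positive degree.}
\end{equation}

We end this section with a criterion for collapse and a source of non-zero differentials. We keep the notation of Theorem~\ref{thm:main} and write $I=(f_1,f_2,\dots)\subset S$.

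\begin{proposition}
\label{thm:collapse}
Assume that $D_J\in I$ whenever $|J|\ge2$. Then the Eilenberg--Moore spectral sequence collapses at the second page, and $H^*(F)\cong\Tor_{H^*(B)}(\kk,S)$ as $S$-modules.
\end{proposition}

\begin{proof}
For $|J|\ge2$ write $D_J=\sum_jc_{J,j}f_j$ with homogeneous $c_{J,j}\in S$, and set
\[ v_j=u_j+\sum_{|J|\ge2}c_{J,j}u_J,\qquad v_J=\prod_{j\in J}v_j. \]
Then $D=\sum_jf_jv_j$. Moreover, $v_j^2=0$ because squaring is additive in~$S[[u]]$. Let $\pi\colon\Lambda\otimes S\to S$ be the projection to the part of length~$0$. We define an $S$-linear endomorphism of~$\Lambda\otimes S$ by
\[ \Psi(\zeta)=\sum_J\xi_J\otimes\pi(v_J\zeta). \]
The sum is finite for degree reasons. Since $\Psi(\xi_J\otimes1)$ equals $\xi_J\otimes1$ plus terms of smaller length, $\Psi$ is a filtered isomorphism. From $v_j^2=0$ we get
\[ \Psi(v_j\zeta)=\sum_{J\not\ni j}\xi_J\otimes\pi(v_{J\cup\{j\}}\zeta)=u_j\Psi(\zeta). \]
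Hence $\Psi$ carries $D$ to the Koszul differential~$\sum_jf_ju_j$.
\end{proof}

\begin{proposition}
\label{thm:relation}
Assume that the generators~$y_j$ lie in~$H^*(B;\F_2)$. Let $g_1,\dots,g_N\in I$, and let $a_{jk}=a_{kj}\in S$ for~$j\ne k$ be such that $\sum_{k\ne j}a_{jk}g_k=0$ for all~$j$. Then
\[ \sum_{j<k}a_{jk}\langle g_j,g_k\rangle\in S \]
maps to~$0$ in~$H^*(F)$.
\end{proposition}

\begin{proof}
Write $g_j=\sum_\mu c_{j\mu}f_\mu$ and set $\eta_j=\sum_\mu c_{j\mu}\xi_\mu\in\Lambda\otimes S$. By~\eqref{eq:D},
\[ D(\eta_j\eta_k)=g_j\eta_k+g_k\eta_j+\sum_{\mu\ne\nu}c_{j\mu}c_{k\nu}\langle f_\mu,f_\nu\rangle. \]
The image of~$\varphi^*$ is closed under Steenrod squares, so $\langle f_\mu,f_\mu\rangle\in I$ by~\eqref{eq:Sq}. The last sum is therefore congruent to~$\langle g_j,g_k\rangle$ modulo~$I$. Now multiply by~$a_{jk}$ and sum over~$j<k$. The terms of length~$1$ cancel by hypothesis. Hence the element in question is a $D$-boundary up to an element of~$I$, and elements of~$I$ are boundaries, too.
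\end{proof}

\section{Central extensions}

Consider a central extension~\eqref{eq:extension} with classifying map $\varphi\colon BQ\to K(Z,2)$. By Serre~\cite{Serre}, the cohomology of~$K(Z,2)$ is the polynomial algebra on the classes
\begin{equation}
\label{eq:serre}
\gamma,\quad \Sq^1\gamma,\quad \Sq^2\Sq^1\gamma,\quad \Sq^4\Sq^2\Sq^1\gamma,\quad\dots
\end{equation}
where $\gamma$ runs through a basis of $H^2(K(Z,2))=\Hom(Z,\kk)$. The classes~$\varphi^*(\gamma)$ are the components of the extension class. Theorem~\ref{thm:main} thus expresses $H^*(BP)$ and the Eilenberg--Moore spectral sequence in terms of these quadratic polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:groups}\,\textup{(ii)}]
By assumption, $I$ contains all homogeneous polynomials of degree~$\ge3$. These include the coefficients~$D_J$ with~$|J|\ge2$, so Proposition~\ref{thm:collapse} applies.
\end{proof}

\begin{example}
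Assume that the components of the extension class form a basis of~$H^2(BQ)$. These are the universal W-groups of~\cite{AKM}. Let $p(t)$ be the Poincar\'e polynomial, with respect to the total degree, of the Koszul homology of all quadratic monomials in~$S$. The remaining~$f_j$ lie in the ideal generated by these monomials. For each~$\gamma$ they therefore contribute exterior factors with generators of degrees $2,4,8,\dots$ to the torsion product. Hence the Poincar\'e series of~$H^*(BP)$ is $p(t)/(1-t^2)^{n(n+1)/2}$.
\end{example}

We turn to the counterexamples. Fix $m\ge2$, and set
\begin{equation}
\kk=\F_{2^m},\qquad N=2^m-1,\qquad Q=\kk\times\kk^N,\qquad Z=\kk^N.
\end{equation}
Let $P$ be the set $Q\times Z$ with the product
\begin{equation}
\label{eq:P}
(a,b,c)\,(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\end{equation}
It is a central extension of~$Q$ by~$Z$, of order $4^7=2^{14}$ if~$m=2$. The additive functions
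\begin{equation}
\alpha_s=a^{2^s}\quad\text{and}\quad\beta_{j,s}=b_j^{2^s}\qquad(0\le s<m,\ 1\le j\le N)
\end{equation}
form a basis of $H^1(BQ)=\Hom(Q,\kk)$. Likewise, the functions $\gamma_{j,s}=c_j^{2^s}$ form a basis of~$\Hom(Z,\kk)$. From~\eqref{eq:P} we read off that $\varphi^*(\gamma_{j,s})=\alpha_s\beta_{j,s}$. We abbreviate $\beta_j=\beta_{j,0}$ and $\beta_J=\prod_{j\in J}\beta_j$, and we consider the elements
\begin{equation}
z_s=\alpha_s\,\beta_1\cdots\beta_N\in S\qquad(0<s<m).
\end{equation}

\begin{lemma}
\label{thm:z-not-I}
The element~$z_s$ does not lie in~$I$.
\end{lemma}

\begin{proof}
Every Steenrod square of positive degree maps $S$ into the ideal generated by the~$x_i^2$. The quotient of~$S$ by this ideal is the exterior algebra on the $\alpha_t$ and~$\beta_{j,t}$. In it, the image of~$I$ is generated by the monomials~$\alpha_t\beta_{j,t}$. None of them divides the square-free monomial~$z_s$, since~$s\ne0$.
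\end{proof}

\begin{lemma}
\label{thm:z-zero}
The element~$z_s$ maps to~$0$ in~$H^*(BP)$.
\end{lemma}

\begin{proof}
Choose an $\F_2$-basis $\lambda_1,\dots,\lambda_m$ of~$\kk$ and use it in each of the $N+1$ factors of~$Q$. Let $x_1,\dots,x_m$ be the coordinates on the first factor. If we set $\ell_r=\sum_{i=1}^m\lambda_i^rx_i$, then $\alpha_t=\ell_{2^t}$.

We number the generators~\eqref{eq:serre} such that $f_j=\alpha_0\beta_j$ for~$j\le N$. We claim that
\begin{equation}
\label{eq:D-example}
D^{(j)}=\sum_{i=1}^mx_i\Bigl(1+\prod_{k\le j}(1+\lambda_i\beta_ku_k)\Bigr)
=\sum_{\emptyset\ne J\subset\{1,\dots,j\}}\ell_{|J|}\,\beta_J\,u_J
\end{equation}
for~$j\le N$. Assume this for~$j-1$. Then $D^{(j-1)}$ does not involve the variables appearing in~$\beta_j$, so the substitution in~\eqref{eq:recursion} leaves $\beta_j$ unchanged. For $i\le m$ it replaces $x_i$ by $x_i\prod_{k<j}(1+\lambda_i\beta_ku_k)$. Therefore
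\[ D^{(j)}=D^{(j-1)}+\sum_{i=1}^mx_i\,\lambda_i\beta_ju_j\prod_{k<j}(1+\lambda_i\beta_ku_k), \]
which proves~\eqref{eq:D-example}.

For $0\le p\le N$ let $\zeta_p=\sum_{|J|=p}\xi_J\otimes\beta_{J^c}$, where $J\subset\{1,\dots,N\}$ and $J^c$ is its complement. On these elements $D$ acts as~$D^{(N)}$, so that
\begin{equation}
D\zeta_p=\sum_{r=1}^p\binom{N-p+r}{r}\,\ell_r\,\zeta_{p-r}.
\end{equation}
The binomial coefficient is odd if and only if no carry occurs in the binary addition of $r$ and~$N-p$. Take $p=2^s$. The last $s$ binary digits of~$N-p$ are~$1$, and the one before them is~$0$. Hence only the term $r=2^s$ remains, and $D\zeta_{2^s}=\alpha_s\zeta_0=1\otimes z_s$. Now use Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}\,\textup{(i)}]
By the two lemmas, $z_s$ is the target of a non-zero differential~$d_r$ with~$r\ge2$. Its source has total degree~$N$ and length~$r$. We show that $r=2^s$.

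The group $(\kk^\times)^{N+1}$ acts on the extension by
\[ (\mu_0,\dots,\mu_N)\cdot(a,b_j,c_j)=(\mu_0a,\;\mu_jb_j,\;\mu_0\mu_jc_j). \]
The cocycle in~\eqref{eq:P} is equivariant, so this group acts on the Eilenberg--Moore spectral sequence. The latter splits into weight spaces, and $z_s$ has weight $\mu_0^{2^s}\mu_1\cdots\mu_N$.

The generators~\eqref{eq:serre} with $\gamma=\gamma_{j,t}$ have weight~$(\mu_0\mu_j)^{2^t}$. The ordinary Koszul complex on them computes the second page equivariantly. Each algebra generator of this complex has positive degree, and its weight involves at most one of $\mu_1,\dots,\mu_N$. Consider a monomial of degree~$N$ with the same weight as~$z_s$. For each $j\ge1$ it must have a factor whose weight involves~$\mu_j$. It therefore has exactly one such factor, of degree~$1$, and no other factors. The exponent of~$\mu_j$ forces $t=0$ in this factor, so the monomial is of the form $\xi_J\otimes\beta_{J^c}$ with $J\subset\{1,\dots,N\}$. The exponent of~$\mu_0$ gives $|J|\equiv2^s\pmod N$. Since $0<2^s<N$, this means $|J|=2^s$.
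\end{proof}

\begin{remark}
Lemma~\ref{thm:z-zero} can be confirmed without Theorem~\ref{thm:main}. Let $P_0\subset P$ be the $2$-torus defined by~$a=0$. The transfer of $c_1\cdots c_N\in H^N(BP_0)$ to~$P$ restricts to
\[ \sum_{a\in\kk}\,\prod_{j=1}^N(c_j+a\beta_j)=\beta_1\cdots\beta_N. \]
As in the preceding proof, the Koszul complex is spanned in this degree and weight by $\beta_1\cdots\beta_N$ and $\xi_1\cdots\xi_N$, and the latter is not a cocycle. So the transfer equals $\beta_1\cdots\beta_N$. It is annihilated by~$\alpha_s$ because $\alpha_s$ vanishes on~$P_0$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{thm:z-not-I} is unaffected if the squares~$x_i^2$ are added to the components of the extension class. Collapse thus also fails for some groups all of whose involutions are central.
\end{remark}

\section{Homogeneous spaces}

Let $K\subset G$ be compact connected Lie groups such that $H^*(BG)$ and $H^*(BK)$ are polynomial. Let $Q\subset K$ be a $2$-torus of maximal rank. The map $BQ\to BG$ has homotopy fibre~$G/Q$. Let $D$ be the differential~\eqref{eq:D} associated to it.

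\begin{proposition}
\label{thm:GK}
The algebra~$S$ is a free $H^*(BK)$-module of finite rank, and
\begin{align*}
H^*(G/K)\otimes_{H^*(BK)}S&\cong H^*(G/Q)\cong H^*(\Lambda\otimes S,D),\\
\Tor_{H^*(BG)}\bigl(\kk,H^*(BK)\bigr)\otimes_{H^*(BK)}S&\cong\Tor_{H^*(BG)}(\kk,S).
\end{align*}
In particular, \eqref{eq:cartan} holds if the Eilenberg--Moore spectral sequence for~$G/Q$ collapses at the second page. Otherwise the left-hand side of~\eqref{eq:cartan} has smaller dimension than the right-hand side.
\end{proposition}

\begin{proof}
By Quillen~\cite{Quillen}, the Krull dimension of~$H^*(BK)$ is the rank of~$Q$, and $S$ is finite over~$H^*(BK)$ and over~$H^*(BG)$. The polynomial generators of~$H^*(BK)$ therefore form a system of parameters in~$S$, which implies freeness. By the Eilenberg--Moore theorem, $S$ then surjects onto $H^*(K/Q)=\kk\otimes_{H^*(BK)}S$.

The first line now follows from the Leray--Hirsch theorem for the bundle $G/Q\to G/K$ together with Theorem~\ref{thm:main}. The second line holds by flatness. All modules in the two lines are finite-dimensional, and tensoring with~$S$ multiplies both Poincar\'e polynomials by the same factor. This gives the last claim.
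\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}\,\textup{(ii)}]
If $H^*(G;\Z)$ has no $2$-torsion, then $H^*(BG)$ is polynomial, and every $2$-torus in~$G$ lies in a torus~\cite{Borel}. Hence all~$f_j$ are polynomials in $x_1^2,\dots,x_n^2$ and are annihilated by the~$\theta_i$. The recursion~\eqref{eq:recursion} gives $D=\sum_jf_ju_j$, and we conclude by Proposition~\ref{thm:GK}.
\end{proof}

The subalgebra generated by the squares plays a similar role in work of Carlson--Iyengar~\cite{CI} on the different coproducts of the group algebra of~$Q$.

\smallskip

The rest of this section is devoted to Theorem~\ref{thm:homog}\,(i). We first construct fourteen virtual representations whose Stiefel--Whitney classes satisfy a relation as in Proposition~\ref{thm:relation}. Then we merge them into a single representation. We work over $\kk=\F_4=\{0,1,\omega,\bar\omega\}$.

The standard representation of~$SO(3)$ has the weights $x$, $y$ and~$x+y$ on the diagonal $2$-torus. The algebra $H^*(BSO(3))$ is polynomial on $w_2=x^2+xy+y^2$ and $w_3=xy(x+y)=\Sq^1w_2$. We set
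\begin{equation}
r_2=w_2,\quad r_3=w_3,\quad r_4=w_2^2,\quad r_5=w_2w_3,\quad r_6=w_3^2.
\end{equation}
The \emph{reduced} standard representation is the virtual representation~$\R^3-3$.

\begin{lemma}
\label{thm:w8}
Let $A$ and~$A'$ be the reduced standard representations of the factors of $SO(3)\times SO(3)$. Then
\[ w(A\otimes A')=1+\sum_{i=2}^6r_i\,r'_{8-i}+\text{terms of degree}\ge12, \]
where primes refer to the second factor.
\end{lemma}

\begin{proof}
Write $A=R-4$ with $R=\R^3\oplus\R$, so that $A\otimes A'=R\otimes R'-4R-4R'+16$. The polynomial
\[ L(t)=t(t+x)(t+y)(t+x+y)=t^4+w_2t^2+w_3t \]
is additive, and $L(1)=w(R)$. Hence
\[ w(R\otimes R')=\prod_{v\in\{0,x',y',x'+y'\}}\bigl(L(1)+L(v)\bigr)=w(R)^4+\delta\,w(R)^2+\delta'\,w(R). \]
Here $\delta'$ has degree~$12$, and
\begin{align*}
\delta&=L(x')^2+L(x')L(y')+L(y')^2\\
&=(w_2')^4+w_2(w_3')^2+w_3w_2'w_3'+w_2^2(w_2')^2+w_2w_3w_3'+w_3^2w_2'.
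\end{align*}
Dividing by $w(R)^4w(R')^4$ gives $1+\delta+(w_2')^4$ in degrees less than~$12$.
\end{proof}

Let $K'=SO(3)^{16}$. We group the factors into eight \emph{blocks} of two, numbered $0,\dots,7$. Let $A_j$ and~$B_j$ be the reduced standard representations of the two factors in block~$j$. For $1\le j\le7$ we define virtual representations of dimension~$0$ by
\begin{equation}
V_j=A_0\otimes A_j+B_0\otimes B_j,\qquad
V_{j+7}=A_0\otimes B_j+B_0\otimes A_j+B_0\otimes B_j.
\end{equation}
They imitate the multiplication in~$\F_4$. For $r\in H^*(BSO(3);\F_2)$ and $\lambda\in\{\omega,\bar\omega\}$, write $r(j,\lambda)=r(A_j)+\lambda\,r(B_j)$. From $\lambda^2=\lambda+1$ and Lemma~\ref{thm:w8} we obtain
\begin{equation}
\label{eq:w8}
w_8(V_j)+\lambda\,w_8(V_{j+7})=\sum_{i=2}^6r_i(0,\lambda)\,r_{8-i}(j,\lambda).
\end{equation}
All other Stiefel--Whitney classes of $V_1,\dots,V_{14}$ in degrees $1$ to~$11$ vanish.

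Let $S'$ be the cohomology of the classifying space of the diagonal $2$-torus in~$K'$. Here and below we use the coordinates $x$ and~$y$ in each factor. Let $I'\subset S'$ be the ideal generated by the Stiefel--Whitney classes of positive degrees of $V_1,\dots,V_{14}$. For $2\le i\le6$ and $1\le j\le7$ we set
\begin{equation}
h_i=r_i(0,\omega),\qquad b_{ij}=r_{8-i}(j,\omega),\qquad g_j=\sum_{i=2}^6h_ib_{ij}.
\end{equation}
Then $g_j\in I'$ by~\eqref{eq:w8}. For $j\ne k$ let $a_{jk}$ be the maximal minor of the $5\times7$ matrix~$(b_{ij})$ obtained by deleting the columns $j$ and~$k$.

\begin{lemma}
\label{thm:z}
One has $\sum_{k\ne j}a_{jk}g_k=0$ for all~$j$. The homogeneous element
\[ z=\sum_{j<k}a_{jk}\langle g_j,g_k\rangle\in S' \]
does not lie in~$I'$.
\end{lemma}

\begin{proof}
For each~$i$, the sum $\sum_{k\ne j}a_{jk}b_{ik}$ is the Laplace expansion of a $6\times6$ determinant with a repeated row. This proves the first claim.

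Different blocks have disjoint sets of variables, so that
\[ \langle g_j,g_k\rangle=\sum_{i,l}\langle h_i,h_l\rangle\,b_{ij}b_{lk}\qquad\text{for $j\ne k$.} \]
For $i\ne l$, the sum $\sum_{j<k}a_{jk}(b_{ij}b_{lk}+b_{lj}b_{ik})$ is a $7\times7$ determinant with repeated rows. Hence only the diagonal terms remain. Together with~\eqref{eq:Sq} and $\omega^2=\bar\omega$ this yields
\begin{equation}
\label{eq:z}
z=\sum_{i=2}^6\,(\Sq^{i-1}r_i)(0,\bar\omega)\,\sum_{j<k}a_{jk}b_{ij}b_{ik}.
\end{equation}
In particular, $z\in H^*(BK')$. Recall that $S'$ is free over~$H^*(BK')$. It therefore suffices to find an algebra map~$\Phi$ on~$H^*(BK')$ that annihilates the generators of~$I'$, but not~$z$.

We define $\Phi$ as a tensor product of graded algebra maps, one for each block. The cohomology for block~$0$ is polynomial on the four classes $w_2(0,\lambda)$ and~$w_3(0,\lambda)$. We map it to $\kk[\varepsilon]/(\varepsilon^2)$ with $|\varepsilon|=3$, sending $w_3(0,\bar\omega)$ to~$\varepsilon$ and the other three generators to~$0$. The cohomology for block~$j\ge1$ is mapped to its quotient by~$r_5(j,\bar\omega)$ and all elements of degree greater than~$6$. The five classes $r_i(j,\omega)$ stay non-zero there, because $r_5(j,\omega)$ is not a scalar multiple of~$r_5(j,\bar\omega)$ and there are no classes of degree~$1$.

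Each generator of~$I'$ involves block~$0$ and only one other block. It is therefore annihilated by~$\Phi$ if its degree exceeds~$9$. The remaining generators are linear combinations of the elements~\eqref{eq:w8}. There the terms with $i\ne3$ map to~$0$ for degree reasons. The term $r_3(0,\lambda)\,r_5(j,\lambda)$ maps to~$0$ as well: its first factor does so for $\lambda=\omega$, and its second factor for~$\lambda=\bar\omega$.

In~\eqref{eq:z} only the summand $i=2$ survives, and
\[ \Phi(z)=\varepsilon\;\Phi\Bigl(\sum_{j<k}a_{jk}b_{2j}b_{2k}\Bigr). \]
Consider the component having degrees $(6,6,6,5,4,3,2)$ in the blocks $1,\dots,7$. It comes from the three pairs $\{j,k\}\subset\{1,2,3\}$. Each of them contributes the same non-zero tensor
\[ \varepsilon\;\Phi(b_{21}b_{22}b_{23}b_{34}b_{45}b_{56}b_{67}). \]
Hence $\Phi(z)\ne0$.
\end{proof}

Now let $K=K'\times SO(3)^{14}\cong SO(3)^{30}$, and let $Q\subset K$ be the diagonal $2$-torus. Then $S=S'\otimes S''$, where $S''$ belongs to the last fourteen factors. Let $U_1,\dots,U_{14}$ be the $3$-dimensional standard representations of these factors. Write $V_l=V_l^+-V_l^-$ with representations $V_l^\pm$ of~$K'$ of the same dimension~$n_l$, and set
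\begin{equation}
W^\pm=\bigoplus_{l=1}^{14}V_l^\pm\otimes U_l.
\end{equation}
Let $I_W\subset S$ be the ideal generated by the Stiefel--Whitney classes of positive degrees of~$W^+-W^-$. Let $\mathfrak p\subset S$ be the prime ideal generated by the variables of~$S'$.

\begin{lemma}
\label{thm:merge}
One has $I_W\subset I'S$, and there is a homogeneous element $s\in S\setminus\mathfrak p$ such that $sI'\subset I_W$.
\end{lemma}

\begin{proof}
Let $p_l^\pm(t)\in S'[t]$ be the product of the factors~$t+v$ over all weights~$v$ of~$V_l^\pm$. Then $I'$ is generated by the coefficients of the polynomials $p_l^+-p_l^-$. Let $v_{l1}$, $v_{l2}$, $v_{l3}\in S''$ be the weights of~$U_l$. Then $I_W$ is generated by the coefficients of
\begin{equation}
\label{eq:products}
\prod_{l,i}p_l^+(t+v_{li})-\prod_{l,i}p_l^-(t+v_{li}).
\end{equation}
This shows that $I_W\subset I'S\subset\mathfrak p$.

The two products in~\eqref{eq:products} agree over the local ring $S_{\mathfrak p}/I_WS_{\mathfrak p}$. Over its residue field, $p_l^\pm(t+v_{li})$ becomes $(t+v_{li})^{n_l}$, and the $42$ elements~$v_{li}$ are distinct there. Two monic polynomials over a local ring generate the unit ideal if their reductions are coprime. Consequently, $p_l^+(t+v_{li})$ divides $p_l^-(t+v_{li})$. Both are monic of the same degree, so $p_l^+=p_l^-$ over this ring. In other words, $I'\subset I_WS_{\mathfrak p}$. The ideal of all $s\in S$ with $sI'\subset I_W$ is therefore not contained in~$\mathfrak p$. Since it is homogeneous, the claim follows.
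\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}\,\textup{(i)}]
Let $s$ be as in Lemma~\ref{thm:merge}. Choose $e$ such that $2^e$ exceeds the degrees of~$s^2z$ and of the~$sg_j$. Let $W_0$ be a faithful real representation of~$K$. The representation
\[ W=W^+\oplus(2^e-1)\,W^-\oplus2^e\,W_0 \]
embeds $K$ into $G=SO(M)$ for~$M=\dim W$. In degrees less than~$2^e$, its Stiefel--Whitney classes are those of~$W^+-W^-$. Hence the ideal $I\subset S$ generated by the image of~$H^{>0}(BG)$ agrees with~$I_W$ in these degrees.

In particular, $sg_j\in I$ for all~$j$. By Lemma~\ref{thm:z} and Proposition~\ref{thm:relation}, the element
\[ \tilde z=\sum_{j<k}a_{jk}\langle sg_j,sg_k\rangle \]
maps to~$0$ in~$H^*(G/Q)$. Since the bracket is a derivation in each argument, $\tilde z$ is congruent to~$s^2z$ modulo~$I'S$.

Grade $S/I'S=(S'/I')\otimes S''$ by the degree in the first factor. Let $s_0\in S''$ be the non-zero image of~$s$ modulo~$\mathfrak p$. The component of~$s^2z$ of degree~$|z|$ is $z\otimes s_0^2$, which is non-zero by Lemma~\ref{thm:z}. Thus $\tilde z$ does not lie in~$I'S$, hence not in~$I_W$. As its degree is less than~$2^e$, it does not lie in~$I$ either.

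The Eilenberg--Moore spectral sequence for~$G/Q$ therefore does not collapse at the second page, and Proposition~\ref{thm:GK} gives the desired inequality.
\end{proof}

\end{document}
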